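\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\eq}{\mathsf H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}

\title[Tensor Codes Beyond the Erasure Channel]{Tensor Codes and Quantum Tanner Codes Beyond the Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if two families of binary linear codes achieve capacity on the erasure channel and have rates below $1/(2\ln2)\approx0.721$, then their tensor product achieves capacity on \emph{every} binary memoryless symmetric channel. The constant cannot be increased. On the erasure channel itself, tensoring preserves capacity at all rates with no further hypothesis. In both cases the block error probability is exponentially small in the minimum distance of the product.

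We also prove that tensor products of random linear codes, and their duals, achieve capacity on all binary symmetric memoryless channels at all rates. This yields quantum Tanner codes that reach the hashing bound of any memoryless Pauli channel with a linear-time decoder.
\end{abstract}

\maketitle

\section{Introduction}

Tensor codes and their duals are the local ingredients of quantum Tanner codes \cite{LZ22}, and their behaviour under random noise determines how much a first round of local decoding can correct. Pfister, Sprumont and Z\'emor \cite{PSZ26} recently studied this behaviour for erasures. They proved that the tensor product of two capacity-achieving families of common length $n$ achieves erasure capacity if both have minimum distance $\omega(\log n)$. They also treated duals of random tensor codes, and deduced that quantum Tanner codes achieve the capacity of the quantum erasure channel.

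Their argument compares independent erasures with correlated ones. It uses the fact that the posterior distribution after erasures is uniform on an affine space, and this fails as soon as bits can be flipped. The difficulty is real: a code that achieves erasure capacity need not achieve capacity on the binary symmetric channel (BSC). We show that, in a large range of rates, tensoring removes it. The factors only have to be good against erasures, and the product is then optimal on all binary memoryless symmetric (BMS) channels.

\medskip
\noindent\textbf{Results}

\noindent
Write $f_C(c)$ for the probability that some nonzero word of $C$ is entirely erased when each coordinate is kept independently with probability $c$. Write $P_e(C,W)$ for the block error probability of maximum-likelihood decoding on a channel $W$. A sequence of codes with rates tending to $R$ \emph{achieves erasure capacity} if $f_C(c)\to0$ for all $c>R$. It \emph{achieves capacity} on a class of channels if $P_e(C,W)\to0$ for every $W$ in the class of capacity greater than $R$.

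\begin{theorem}\label{thm:erasure}
Fix a field $\F_q$ and $c_1,c_2,c\in(0,1)$ with $c>c_1c_2$. There are $a,d_0>0$ such that any linear codes $C_1,C_2$ over $\F_q$, of any lengths, with minimum distances $d_i\ge d_0$ and $f_{C_i}(c_i)\le1/2$, satisfy
\[
(1-c)^{d_1d_2}\le f_{C_1\otimes C_2}(c)\le e^{-ad_1d_2}.
\]
\end{theorem}

Since $f_{C_i}(c_i)\ge(1-c_i)^{d_i}$, the distance of a capacity-achieving sequence tends to infinity automatically. So the distance hypothesis of \cite[Theorem~1]{PSZ26} can be dropped altogether. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $0<c_1,c_2<1/(2\ln2)$ and a BMS channel $W$ of capacity greater than $c_1c_2$. There are $a,d_0>0$ such that any binary linear codes $C_1,C_2$ with minimum distances $d_i\ge d_0$ and $f_{C_i}(c_i)\le1/2$ satisfy
\[
P_e(C_1\otimes C_2,W)\le e^{-ad_1d_2}.
\]
Hence the tensor product of two erasure-capacity-achieving sequences of rates below $1/(2\ln2)$ achieves capacity on all BMS channels. This becomes false if $1/(2\ln2)$ is replaced by any larger constant.
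\end{theorem}

For example, the factors may be Reed--Muller codes or extended primitive BCH codes, which achieve erasure capacity by \cite{KKM17}. With a random factor we can treat all rates.

\begin{theorem}\label{thm:random}
Fix $R_1,R_2\in(0,1)$ and a BMS channel $W$. Let $C_1,C_2$ be binary linear codes of lengths $n_1,n_2\to\infty$ and rates tending to $R_1,R_2$, with $C_2$ uniformly random of its dimension. There is $a>0$ such that the following hold with probability tending to $1$.
\begin{enumerate}
\item[(i)] If $C_1$ has distance $\Omega(n_1)$ and achieves capacity on the BSC, and $W$ has capacity greater than $R_1R_2$, then $P_e(C_1\otimes C_2,W)\le e^{-an_1n_2}$.
\item[(ii)] If $C_1$ is also uniformly random and independent of $C_2$, $n_1=n_2=n$, and $W$ has capacity greater than $1-R_1R_2$, then $P_e((C_1\otimes C_2)^\perp,W)\le e^{-an}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:quantum}
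Consider a memoryless Pauli channel, possibly with side information, and a rate $R>0$ below its hashing bound. There is an infinite family of quantum Tanner codes of rate at least $R$, with bounded check weights and linear minimum distance, and a linear-time decoder whose failure probability on this channel is exponentially small in the blocklength.
\end{theorem}

One natural statement remains unproved. We do not know whether the product of two \emph{arbitrary} BSC-capacity-achieving sequences achieves BSC capacity when one of the rates is at least $1/(2\ln2)$. We also make no claim about efficient decoding in Theorems~\ref{thm:main} and~\ref{thm:random}.

\part{Overview}

\section{Comparison with Prior Work}

The closest work is \cite{PSZ26}, all of whose results concern erasures. For random factors of length $n$, it bounds the failure probability by $e^{-\Omega(n)}$ for the tensor code and by a small negative power of $n$ for the dual. Theorem~\ref{thm:random} gives $e^{-\Omega(n^2)}$ and $e^{-\Omega(n)}$ on every BMS channel. These exponents have the order of the minimum distances, so their order cannot be improved. Lemma~\ref{lem:rows} is an entropic version of the correlation argument of \cite{PSZ26}, and our quantum codes are the asymmetric ones introduced there.

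Transferring guarantees from erasures to the BSC has been studied through Samorodnitsky's inequalities \cite{Sam16,Sam19,HSS21}. Erez, Ordentlich and Shamai \cite{EOS24} showed that a linear code retains, on any BMS channel, at least a fraction $1/(2\ln2)$ of the information it conveys on the erasure channel of equal capacity. These results apply to a single code and necessarily lose rate. The coordinatewise induction in Lemma~\ref{lem:key} is modelled on \cite{PW17,EOS24}. What we add is a comparison channel that adapts to the input distribution.

Capacity on general symmetric channels is known for specific structured families, notably Reed--Muller codes \cite{RP24,AS23} and certain tensor products of them \cite{ASS26}. Theorem~\ref{thm:main} uses no symmetry or other structure of the factors.

The random quantum LDPC codes of \cite{MSTW26} achieve the hashing bound, but are not known to be efficiently decodable at that noise level. Linear-time decoding at the hashing bound can also be approached by Forney-style concatenation. The point of Theorem~\ref{thm:quantum} is that quantum Tanner codes attain it themselves, which extends \cite[Theorem~2]{PSZ26} from erasures to all Pauli channels.

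\section{Tensor codes and their duals on symmetric channels}

\subsection{Comparing rows}
A word of $C_1\otimes C_2$ is a matrix whose rows lie in $C_2$. We want to show that seeing a row through a channel of capacity $c_1c_2$ is as useful as seeing it perfectly with probability $c_1$. If so, we can replace the rows one at a time and finish with erasure decoding of $C_1$.

Given noisy views of the other rows, a row has a distribution on $C_2$ over which we have no control. We therefore need the inequality
\[
H(X)\le \tfrac1{c_1}I(X;Y)+(\text{erasure equivocation of }C_2)
\]
for \emph{every} random variable $X$ with values in $C_2$. To prove it, we replace the BSC at each coordinate by a less noisy channel that reveals the bit with probability $c_2$ and conveys at most $1/c_1$ times as much information. A symmetric erasure channel is too expensive when the bit is biased, so we reveal the likelier value more often.

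\subsection{From entropy to block errors}
The row comparison bounds the entropy of the codeword given the output by the \emph{perimeter} of the matrix, up to a constant. The same holds for every shortened product supported on a rectangle. An exponential moment estimate then excludes confusion with heavy words in each rectangle. Few rectangles can support a codeword, so a union bound finishes the proof.

\subsection{Random factors}
At high rates we view each column as one symbol of a large alphabet. A convexity property shows that every subspace of this alphabet carries its fair share of information. A random row code can use all of it, and the same argument applies to the dual tensor code.

\part{Proofs}

\section{Notation and Conventions}

Entropies are in nats, while rates and capacities are in bits. We write $\EC_c$ for the erasure channel that keeps a symbol with probability $c$, and $\BSC_c$ for the BSC of capacity $c$. The \emph{equivocation} $\eq_C(W)$ is $H(X\mid Y)$, where $X$ is uniform on $C$ and $Y$ is the output of $W$. Conditioning on a coset shows that for a subcode $B\subseteq C$,
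\begin{equation}\label{eq:sub}
\eq_B(W)\le\eq_C(W)\le\eq_B(W)+\ln|C/B|.
\end{equation}
Let $C(S)$ be the subcode of words that vanish on $S$. Then $\eq_C(\EC_c)=\E\ln|C(S)|$, where $S$ contains each coordinate independently with probability $c$. Let $C^I$ be the subcode supported in $I$, viewed as a code of length $|I|$.

When convenient we write bits as $\pm1$. Put
\[
\varphi(\theta)=\sum_{j\ge1}\frac{\theta^{2j}}{2j(2j-1)},\qquad \varphi'=\artanh,\qquad s_0=\frac1{2\ln2}=0.72134\ldots
\]
A bit of mean $m$ has entropy $\ln2-\varphi(m)$. The BSC with crossover probability $(1-\theta)/2$ is said to have \emph{correlation} $\theta$. Its capacity is $\varphi(\theta)/\ln2$, and it conveys information $\varphi(\theta)-\varphi(\theta m)$ about a bit of mean $m$.

We use two standard facts. First, the BSC is the least capable BMS channel of given capacity \cite{Sas11}, so $\eq_C(W)\le\eq_C(\BSC_c)$ whenever $W$ has capacity at least $c$. Second, any BMS channel can be degraded, with arbitrarily small loss of capacity, to a \emph{regular} one, meaning that it has finitely many outputs and positive transition probabilities. Degrading cannot decrease $P_e$, so we assume that $W$ is regular.

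Suppose the zero word is sent over $W$. Let $\Lambda_j=\ln\bigl(W(Y_j|0)/W(Y_j|1)\bigr)$ and $\Lambda(x)=\sum_{j\in\supp x}\Lambda_j$. Then $P_e(C,W)$ is at most the probability that $\Lambda(x)\le0$ for some nonzero $x\in C$.

\section{Rows Can Be Revealed All at Once}

\begin{lemma}\label{lem:bit}
Let $0<c_1\le c_2\le s_0$, let $X$ be a bit with any distribution, and let $Y$ be its output through $\BSC_{c_1c_2}$. There is a channel $X\mapsto Z$, depending on the distribution of $X$, and a set $\mathcal R$ of outputs that determine the input, such that:
\begin{enumerate}
\item[(a)] $\Pr[Z\in\mathcal R]=c_2$;
\item[(b)] $I(X;Z)\le I(X;Y)/c_1$;
\item[(c)] $I(U;Z)\ge I(U;Y)$ whenever $U-X-(Y,Z)$ is a Markov chain.
\end{enumerate}
\end{lemma}

\begin{proof}
For a binary-input channel, let $P_u$ be the output law when the input has mean $u$, and let $J(u)=\sum_z(\partial_uP_u(z))^2/P_u(z)$ be the Fisher information. The mutual information has second derivative $-J(u)$. So if $J_Z\ge J_Y$ on $(-1,1)$, the difference of the two mutual informations is concave in $u$, and (c) follows by Jensen's inequality \cite{vD97}. For the BSC of correlation $\theta$ we have $J=J_\theta(u):=\theta^2/(1-\theta^2u^2)$.

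By symmetry, assume that $X$ has mean $m\ge0$, and put $p_\pm=(1\pm m)/2$. We first construct a channel $Z_0$ with
\begin{equation}\label{eq:Z0}
\Pr[Z_0\in\mathcal R]=s_0,\qquad I(X;Z_0)\le\frac{1-m^2}2,\qquad J_{Z_0}\ge J_{4/5}.
\end{equation}

\noindent\textbf{Case $m\le2/3$.} Erase the input $\pm1$ with probability $\alpha_\pm=(1-s_0)/(1\pm m)<1$, and reveal it otherwise. The erasure has probability $1-s_0$ and leaves a uniform posterior. Hence
\[
I(X;Z_0)=s_0\ln2-\varphi(m)\le(1-m^2)/2.
\]
Put $u_\pm=(1\pm u)/2$. A direct computation shows that $\bigl(1-(1-u^2)J(u)\bigr)^{-1}$ equals $u_+/\alpha_-+u_-/\alpha_+$ for this channel, and equals $1+\frac{64}9u_+u_-$ for the BSC of correlation $4/5$. By Cauchy--Schwarz,
\[
\frac{u_+}{\alpha_-}+\frac{u_-}{\alpha_+}-1
=\frac{u_+(s_0-m)+u_-(s_0+m)}{1-s_0}
\ge\frac{2s_0+2\sqrt{s_0^2-m^2}}{1-s_0}\,u_+u_-.
\]
For $m\le2/3$ the last fraction exceeds $7.15>64/9$. This proves \eqref{eq:Z0}.

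\noindent\textbf{Case $m>2/3$.} Pass $X$ through the BSC of correlation $4/5$. If the input and output are both $+1$, an event of probability $0.9p_+>0.75$, also raise a flag with probability $s_0/(0.9p_+)$. The flag reveals $X$ and has probability $s_0$. Forgetting the flag cannot increase Fisher information, so $J_{Z_0}\ge J_{4/5}$.

An output with joint masses $(x,y)$ contributes $x\ln(1+y/x)+y\ln(1+x/y)$ to the conditional entropy, and the derivative of this in $x$ is $\ln(1+y/x)\le y/x$. So the flag adds at most $\int_{0.9p_+-s_0}^{0.9p_+}0.1p_-\,dx/x$ to the mutual information. Therefore $I(X;Z_0)\le p_+p_-\,G(m)$, where
\[
G(m)=4\,\frac{\varphi(4/5)-\varphi(4m/5)}{1-m^2}-\frac1{10p_+}\ln\Bigl(1-\frac{s_0}{0.9p_+}\Bigr).
\]
The first term is a power series in $m$ with nonnegative coefficients, and the second is such a series in $1/p_+$. Thus $G$ is convex on $[2/3,1]$. At the endpoints,
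\[
G(2/3)<1.572+0.392<2,\qquad G(1)<1.758+0.162<2.
\]
Since $2p_+p_-=(1-m^2)/2$, we again obtain \eqref{eq:Z0}.

\noindent\textbf{Scaling.} Put $t=c_2/s_0$. Let $Z$ be $Z_0$ with probability $t$, independently of $X$, and a new blank symbol otherwise. Then (a) holds. Let $\theta$ be the correlation of $\BSC_{c_1c_2}$. Since $\varphi(\theta m)\le m^2\varphi(\theta)$,
\[
I(X;Z)\le c_2(1-m^2)\ln2=(1-m^2)\varphi(\theta)/c_1\le I(X;Y)/c_1,
\]
which is (b).

On $(0,4/5]$ we have $x\varphi'(x)\le2x^2\le4\varphi(x)$, so $\varphi(x)/x^4$ is nonincreasing there. As $\varphi(4/5)>0.368>s_0/2$,
\[
\varphi\bigl(\tfrac45\sqrt t\bigr)\ge t^2\varphi(\tfrac45)\ge t^2s_0/2=c_2^2\ln2\ge\varphi(\theta).
\]
Hence $\theta^2\le\frac{16}{25}t$, and $J_Z\ge tJ_{4/5}\ge J_\theta$. This gives (c).
\end{proof}

\begin{lemma}\label{lem:key}
Let $X$ be any random variable with values in a linear code $C$, and let $Y$ be its output through one of the following channels:
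\begin{enumerate}
\item[(i)] $\EC_{c_1c_2}$, over any finite field, where $c_1,c_2\in(0,1)$;
\item[(ii)] $\BSC_{c_1c_2}$, over $\F_2$, where $0<c_1\le c_2\le s_0$.
\end{enumerate}
Then $H(X)\le I(X;Y)/c_1+\eq_C(\EC_{c_2})$.
\end{lemma}

\begin{proof}
Let $S$ be a random set of coordinates of density $c_2$. For (i), note that $H(X)\le H(X_S)+\ln|C(S)|$ for every $S$. Shearer's lemma shows that keeping each element of $S$ with probability $c_1$ retains expected entropy at least $c_1H(X_S)$. Averaging over $S$ gives the claim.

For (ii), put $S_j=S\cap\{j,\dots,n\}$. We show by downward induction on $j$ that for every subspace $B$ and every $X$ with values in a coset of $B$,
\begin{equation}\label{eq:ind}
H(X)\le I(X;Y_{\ge j})/c_1+\E\ln|B(S_j)|.
\end{equation}
For $j=n+1$ this says that $H(X)\le\ln|B|$.

For the induction step, apply Lemma~\ref{lem:bit} to $X_j$, generating $Z$ independently of the channel noise. Given $Z=z$, the variable $X$ still lies in a coset of $B$, and it lies in a coset of $B(\{j\})$ if $z\in\mathcal R$. The latter has probability $c_2$, which is also the probability that $j\in S$. Applying the induction hypothesis for each $z$ gives
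\[
H(X\mid Z)\le I(X;Y_{>j}\mid Z)/c_1+\E\ln|B(S_j)|.
\]
By (c) with $U=Y_{>j}$,
\begin{align*}
I(X;Y_{>j}\mid Z)&=I(X;Y_{>j})-I(Z;Y_{>j})\\
&\le I(X;Y_{>j})-I(Y_j;Y_{>j})=I(X;Y_{>j}\mid Y_j).
\end{align*}
By (b), $H(X)-H(X\mid Z)=I(X_j;Z)\le I(X;Y_j)/c_1$. The chain rule now gives \eqref{eq:ind}.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $W'$ be either channel of Lemma~\ref{lem:key}, and let $C_1,C_2$ have lengths $n_1,n_2$. Then
\[
\eq_{C_1\otimes C_2}(W')\le n_2\,\eq_{C_1}(\EC_{c_1})+n_1\,\eq_{C_2}(\EC_{c_2}).
\]
\end{lemma}

\begin{proof}
Send a uniform word of $C_1\otimes C_2$. One row at a time, replace the output $Y_i$ of the row $X_i\in C_2$ by an observation that shows all of $X_i$ with probability $c_1$, and nothing otherwise. Let $O$ denote the current observations of the other rows. The replacement lowers the equivocation by
\[
c_1H(X_i\mid O)-I(X_i;Y_i\mid O).
\]
This is at most $\eq_{C_2}(\EC_{c_2})$, by Lemma~\ref{lem:key} applied to each conditional law of $X_i$. At the end we see a random set $S$ of rows of density $c_1$. The equivocation is then $\E\ln|C_1(S)\otimes C_2|\le n_2\,\eq_{C_1}(\EC_{c_1})$.
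\end{proof}

\section{Small Equivocation Excludes Heavy Codewords}

The next lemma is in the spirit of Samorodnitsky's inequalities \cite{Sam19}. We write $\E_p$ for expectation over independent Bernoulli$(p)$ coordinates.

\begin{lemma}\label{lem:moment}
Let $g:\{0,1\}^n\to\mathbb R$ increase by an amount in $[0,1]$ whenever one coordinate changes from $0$ to $1$. If $\lambda\ne0$ and $p'=p(e^\lambda-1)/\lambda\le1$, then $\E_p\,e^{\lambda g}\le\exp(\lambda\E_{p'}g)$.
\end{lemma}

\begin{proof}
For $u\in[0,1]$, convexity gives $1+p(e^{\lambda u}-1)\le1+pu(e^\lambda-1)\le e^{\lambda p'u}$. This is the case $n=1$. Averaging over some coordinates preserves the hypothesis on $g$, so we can apply this case one coordinate at a time.
\end{proof}

We use it with $g$ equal to the dimension of the subcode supported in the erased set. Let $\mathcal I(C)$ be the collection of supports of subcodes of $C$.

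\begin{lemma}\label{lem:count}
Given $q$ and $0<c<c'<1$, there are $K,z>0$ such that every linear code $C$ over $\F_q$ with $f_C(c)\le1/2$ satisfies
\[
\eq_C(\EC_{c'})\le K\qquad\text{and}\qquad\sum_{I\in\mathcal I(C)}z^{|I|}\le K.
\]
\end{lemma}

\begin{proof}
Choose $\lambda<0$ with $(1-c)(e^\lambda-1)/\lambda=1-c'$. Then
\[
\tfrac12\le\E_{1-c}\,e^{\lambda g}\le\exp(\lambda\E_{1-c'}g),
\]
so $\E_{1-c'}g\le\ln2/|\lambda|$. This is the first bound. Next, Lemma~\ref{lem:moment} with $\lambda=\ln q$ and $p=(1-c')\ln q/(q-1)$ gives
\[
\sum_{x\in C}p^{|x|}=\E_p\,q^g\le\exp\eq_C(\EC_{c'}).
\]

Let $E$ be a random set of density $z=p/4$, and let $V$ be the subcode supported in $E$. Every member of $\mathcal I(C)$ contained in $E$ is a subset of $\supp V$. By averaging, some word of $V$ has weight at least $|\supp V|/2$. So the number of these members is at most $2^{|\supp V|}\le\sum_{x\in V}4^{|x|}$. Taking expectations gives $\sum_Iz^{|I|}\le\sum_{x\in C}p^{|x|}$.
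\end{proof}

\begin{lemma}\label{lem:heavy}
In each statement below, the constants $\lambda,\kappa,\gamma>0$ depend only on the channels, and the bound holds for every linear code $C$ and every $w\ge0$.
\begin{enumerate}
\item[(i)] If $0<c'<c<1$, then $\EC_c$ erases some codeword of weight at least $w$ with probability at most $\exp(\lambda\eq_C(\EC_{c'})-\kappa w)$.
\item[(ii)] If $W$ is regular and has capacity greater than $c'>0$, then
\[
\Pr\bigl[\exists x\in C:\ |x|\ge w,\ \Lambda(x)\le\gamma|x|\bigr]\le\exp\bigl(\lambda\eq_C(\BSC_{c'})-\kappa w\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\lambda\in(0,1]$ so small that $p=(1-c')\lambda\ln q/(q^\lambda-1)$ exceeds $1-c$. Erase with probability $p$, and then keep each erasure with probability $\rho=(1-c)/p<1$. Given the first stage, the event has probability at most $\min(1,q^g\rho^w)\le q^{\lambda g}\rho^{\lambda w}$. Now apply Lemma~\ref{lem:moment} with exponent $\lambda\ln q$.

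(ii) Let $W_0$ be $W$ followed by an erasure with probability $\varepsilon>0$, chosen so that $W_0$ has capacity at least $c'$. Write $\Lambda$ for a single log-likelihood ratio of $W$. It is bounded and nonconstant, and $\E e^{-\Lambda}=1$.

For $r\in[0,1]$ put $g_r(t)=\ln(1-r+re^t)$ and $u(r,s)=\E g_r(-s\Lambda)/r$. The function $u$ extends smoothly to $r=0$, with $u(0,s)=\E e^{-s\Lambda}-1$. Jensen's inequality gives $u(r,1)<0$ for $r>0$. Also $u(0,1)=0$, and $\partial_su(0,1)=-\E\Lambda e^{-\Lambda}$ is a positive relative entropy. We can therefore fix $s<1$ so close to $1$ that
\[
u(r,s)<(1-\varepsilon)u(r,1)\qquad\text{for all }r\in[0,1].
\]
Indeed, for small $r$ this follows from $\partial_su>0$, and for the remaining $r$ from uniform continuity. By compactness there are $\gamma,\mu,K>0$ such that, for all $r$,
\[
\E g_r(2\gamma-s\Lambda)\le(1-\varepsilon)\E g_r(-\Lambda)-\mu r,\qquad|g_r(2\gamma-s\Lambda)|\le Kr.
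\]
Put $\lambda=2\mu/K^2$. If $\psi$ is any convex combination of the functions $g_r$, Hoeffding's lemma gives
\begin{equation}\label{eq:step}
\ln\E\,e^{\lambda\psi(2\gamma-s\Lambda)}\le\lambda(1-\varepsilon)\E\psi(-\Lambda).
\end{equation}

Now define $F(t)=\ln\sum_{x\in C}\exp\bigl(\sum_{j\in\supp x}t_j\bigr)$. Let $t_j=2\gamma-s\Lambda_j$, and let $t^0_j$ be independent copies of minus the log-likelihood ratio of $W_0$. Then $F(t^0)$ is minus the log-posterior of the transmitted word, so
\[
\E F(t^0)=\eq_C(W_0)\le\eq_C(\BSC_{c'}).
\]
As a function of any one argument, $F$ is a constant plus some $g_r$. Hence \eqref{eq:step} shows that
\[
\E_{t_1,\dots,t_j}\exp\Bigl(\lambda\,\E_{t^0_{j+1},\dots,t^0_n}F(t_1,\dots,t_j,t^0_{j+1},\dots,t^0_n)\Bigr)
\]
is nonincreasing in $j$. Thus $\E e^{\lambda F(t)}\le\exp(\lambda\eq_C(\BSC_{c'}))$. A word with $|x|\ge w$ and $\Lambda(x)\le\gamma|x|$ forces $F(t)\ge\gamma w$. Markov's inequality finishes the proof, with $\kappa=\lambda\gamma$.
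\end{proof}

\section{Tensoring Turns Erasure Capacity into Shannon Capacity}

\begin{proof}[Proof of the bounds in Theorems~\ref{thm:erasure} and~\ref{thm:main}]
The lower bound in Theorem~\ref{thm:erasure} is the probability of erasing one word of minimum weight.

For the upper bounds, choose $c_i'\in(c_i,1)$ such that $c'=c_1'c_2'$ is still below $c$, respectively below the capacity of $W$. For Theorem~\ref{thm:main}, also arrange $c_1'\le c_2'\le s_0$, exchanging the codes if necessary. Let $W'$ be $\EC_{c'}$, respectively $\BSC_{c'}$. Take $K$ and $z$ from Lemma~\ref{lem:count}, valid for both codes. By Lemma~\ref{lem:rows} and \eqref{eq:sub}, all $I,J$ satisfy
\[
\eq_{C_1^I\otimes C_2^J}(W')\le K(|I|+|J|).
\]

Let $x\in C_1\otimes C_2$ be nonzero, with nonzero rows $I$ and nonzero columns $J$. Then $x\in C_1^I\otimes C_2^J$. The set $I$ is the support of the subcode of $C_1$ spanned by the columns of $x$, so $I\in\mathcal I(C_1)$. Likewise $J\in\mathcal I(C_2)$. Moreover $|I|\ge d_1$ and $|x|\ge\max(d_2|I|,d_1|J|)$, whence
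\[
|x|\ge w(I,J):=\frac{d_1d_2}2+\frac{d_0(|I|+|J|)}4.
\]
Apply Lemma~\ref{lem:heavy} to each code $C_1^I\otimes C_2^J$ with $w=w(I,J)$. The failure probability is at most
\[
e^{-\kappa d_1d_2/2}\sum_{I\in\mathcal I(C_1)}\sum_{J\in\mathcal I(C_2)}e^{(\lambda K-\kappa d_0/4)(|I|+|J|)}.
\]
For $d_0$ large we have $e^{\lambda K-\kappa d_0/4}\le z$, so this is at most $K^2e^{-\kappa d_1d_2/2}\le e^{-\kappa d_1d_2/4}$.
\end{proof}

It remains to show that the constant $s_0$ is optimal.

\begin{proposition}\label{prop:sharp}
Let $R_1,R_2\in(0,1)$, and suppose the correlation $\theta$ of $\BSC_{R_1R_2}$ satisfies $\theta^2>R_1$. Then there is an erasure-capacity-achieving sequence $C_1$ of rate $R_1$ such that $C_1\otimes C_2$ fails to achieve BSC capacity for every sequence $C_2$ of rate $R_2$.
\end{proposition}

As $R_1\to0$ we have $\theta^2/R_1\to R_2/s_0$. So the proposition applies whenever $R_2>s_0$ and $R_1$ is small, which gives the last assertion of Theorem~\ref{thm:main}.

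\begin{proof}
Fix $\ell\ge2$ with $s_0\theta^{2\ell}>R_2R_1^\ell$, and put $\beta=R_1^\ell/\ell$. Let $P$ be the direct sum of $n/\ell$ single parity-check codes of length $\ell$. Let $V$ be spanned by $\lfloor(R_1-\beta)n-n^{2/3}\rfloor$ independent uniform words of $P$. Let $C_1$ be spanned by these and $\lfloor\beta n\rfloor$ further uniform vectors of $\F_2^n$.

Take a random set $S$ of density $R_1$. With high probability, $|S|=R_1n+o(n^{2/3})$ and the restriction of $P$ to $S$ has dimension $(R_1-\beta)n+o(n^{2/3})$. The restrictions of all our generators to $S$ are then independent with high probability. So we can fix independent generators for which $f_{C_1}(R_1)\to0$.

Every column of a word of $V\otimes C_2$ lies in $P$. One parity-check block conveys information at most $\ell\varphi(\theta')-\varphi(\theta'^{\,\ell})$ over a BSC of correlation $\theta'$, since the parity of its output has mean $\theta'^{\,\ell}$. If $C_1\otimes C_2$ achieved BSC capacity, its subcode $V\otimes C_2$ would be decodable for all $\theta'>\theta$. Applying Fano's inequality and letting $\theta'\downarrow\theta$, we would get
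\[
(R_1-\beta)R_2\le R_1R_2-\frac{\varphi(\theta^\ell)}{\ell\ln2}\le R_1R_2-\frac{s_0\theta^{2\ell}}\ell.
\]
This contradicts the choice of $\ell$.
\end{proof}

\section{Random Tensor Codes and Their Duals Achieve Capacity}

\subsection{Convexity of the equivocation}
The next lemma says that the GEXIT function of a linear code on the BSC is monotone. Monotonicity of GEXIT functions is stated in \cite[Lemma~7]{MMRU}, and we include a self-contained proof of the case we need. The use of the Efron--Stein inequality for extrinsic estimates follows \cite{RP24}.

\begin{lemma}\label{lem:convex}
For every binary linear code $C$, the function $c\mapsto\eq_C(\BSC_c)$ is convex on $[0,1]$.
\end{lemma}

\begin{proof}
Discard coordinates that are identically zero. Let the correlation be $\theta=\tanh\beta$, let $X$ be uniform on $C$, and put $m_j=\E[X_j\mid Y_{\sim j}]$, where $Y_{\sim j}$ omits coordinate $j$. We have $I(X;Y)=I(X;Y_{\sim j})+\varphi(\theta)-\E\varphi(\theta m_j)$. Differentiating in the correlation of each coordinate separately gives
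\begin{align*}
\frac{d\,I(X;Y)}{d\theta}&=\sum_j\E\bigl[\artanh\theta-m_j\artanh(\theta m_j)\bigr]\\
&=\sum_j\E\int_0^\theta\frac{1-m_j^2}{1-t^2m_j^2}\,\frac{dt}{1-t^2}.
\end{align*}
For $t=\tanh\ell$, put $M_j(\ell,\beta)=\E\bigl[(1-m_j^2)/(1-t^2m_j^2)\bigr]$. Since $\varphi'(\theta)=\beta$,
\[
\frac{d\,I(X;Y)}{d\,\varphi(\theta)}=\sum_j\int_0^1M_j(v\beta,\beta)\,dv.
\]
We must show that this is nonincreasing in $\beta$. Fixing $j$ and writing $M=M_j$, it suffices to prove
\begin{equation}\label{eq:two}
\partial_\ell M\le2M(1-M)\le-\partial_\beta M.
\end{equation}
The ratio $g=(1-m_j^2)/(1-t^2m_j^2)$ satisfies $\partial_\ell g=2t\,g(1-g)$. So the first inequality follows from Jensen's inequality.

For the second, give each codeword $x$ probability proportional to $1+tx_j$. Under this prior $X_j$ has variance $\sigma^2=1-t^2$, and its posterior mean given $Y_{\sim j}$ is $\xi=(t+m_j)/(1+tm_j)$. The new law of $Y_{\sim j}$ has density $1+tm_j$ with respect to the old one, under which $m_j$ is symmetric. It follows that $\E(1-\xi^2)=\sigma^2M$, and hence
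\[
\Var\xi=\operatorname{Cov}(\xi,X_j)=\sigma^2(1-M).
\]
By linearity of the code, $\E[\xi\mid X]$ depends only on the two-valued variable $X_j$. Its variance is therefore $\sigma^2(1-M)^2$, and $\E\Var(\xi\mid X)=\sigma^2M(1-M)$.

For $k\ne j$, let $\xi_k^\pm$ be the value of $\xi$ when $Y_k$ is set to $\pm1$. The Efron--Stein inequality, applied to the channel noise, gives
\[
\sigma^2M(1-M)\le\frac{1-\theta^2}4\sum_{k\ne j}\E(\xi_k^+-\xi_k^-)^2.
\]
Condition on all outputs except $Y_j$ and $Y_k$. Let $u$ be the conditional mean of $X_k$, and let $\chi$ be the conditional covariance of $X_j$ and $X_k$. Bayes' rule shows that $\xi_k^+-\xi_k^-=2\theta\chi/(1-\theta^2u^2)$, and that observing $Y_k$ increases the second moment of the posterior mean by $\theta^2\chi^2/(1-\theta^2u^2)$. With $u$ and $\chi$ held fixed, applying $\theta\partial_\theta$ to this increase gives $(\xi_k^+-\xi_k^-)^2/2$. Summing over $k$, we obtain
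\[
\sigma^2M(1-M)\le\frac{\theta(1-\theta^2)}2\,\partial_\theta\E\xi^2=-\frac\theta2\,\sigma^2\,\partial_\beta M.
\]
Since $\theta\le1$, this proves \eqref{eq:two}.
\end{proof}

\subsection{Interleaving a random code}
For $\F_2^k$-valued random variables, the Ruzsa distance is $d[Z;Z']=H(Z+Z')-\frac12H(Z)-\frac12H(Z')$, computed with independent copies. Let $U_V$ be uniform on a subspace $V$. We use two results from \cite[Theorem~1.8 and Lemma~A.2]{GGMT25}:
\begin{enumerate}
\item[(PFR)] For every $Z$ there is a subspace $V$ with $d[Z;U_V]\le11\,d[Z;Z]$.
\item[(BSG)] For jointly distributed $Z,Z'$, the average Ruzsa distance between their conditional laws given $Z+Z'$ is at most $3I(Z;Z')+2H(Z+Z')-H(Z)-H(Z')$.
\end{enumerate}
The first has been applied to Reed--Muller codes in \cite{ASSV24}. Below we also reveal a few symbols in order to decorrelate the posterior, a device from \cite{Mon08}.

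\begin{lemma}\label{lem:inter}
Let $A$ be a $k$-dimensional subspace of a finite binary vector space, and let $N$ be a random element of that space. Suppose $s\in(0,1)$ and $\xi\ge0$ satisfy
\[
I(U_V;U_V+N)\ge s\ln|V|-\xi\qquad\text{for all subspaces }V\subseteq A.
\]
Let $C$ be a uniformly random binary code of length $n$ and dimension $k'\le sn$. If an independent copy of $N$ is added to each symbol of a uniform word of $A\otimes C\subseteq A^n$, the expected equivocation is $O(n\xi+k\sqrt n)$, with an absolute constant.
\end{lemma}

\begin{proof}
We first claim that every $A$-valued $Z$ independent of $N$ satisfies
\begin{equation}\label{eq:stable}
I(Z;Z+N)\ge sH(Z)-\xi-22\,d[Z;Z].
\end{equation}
Take $U=U_V$ from (PFR), independent of $Z$ and $N$. Submodularity of entropy gives
\[
H(U+N)\le H(Z+U+N)\le H(Z+N)+\bigl[H(Z+U)-H(Z)\bigr].
\]
Also $H(U)\ge H(Z)-\bigl[H(Z+U)-H(U)\bigr]$. The two brackets are nonnegative and sum to $2d[Z;U]$, so \eqref{eq:stable} follows from the hypothesis on $V$.

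Let $M$ be a uniform linear map $\F_2^{k'}\to A$. A \emph{perfect sample} is $(g,Mg)$ and a \emph{noisy sample} is $(g,Mg+N)$, each with a fresh uniform $g$ and fresh noise. Let $\Phi(j,m)$ be the entropy of $M$ given $j$ noisy and $m$ perfect samples. The vectors $g$ of $n$ noisy samples form a generator matrix, which has full rank with probability at least $1/4$ and then generates a uniform code. So it suffices to bound $\Phi(n,0)$.

Put $\alpha(j,m)=\Phi(j,m)-\Phi(j,m+1)\in[0,k]$. This is the average posterior entropy of $Mg$ for a fresh $g$. Condition on $j$ noisy and $m$ perfect samples, and apply (BSG) to $Z=Mg$ and $Z'=Mg'$ for fresh $g,g'$. The vectors $g,g',g+g'$ are uniform and pairwise independent. So on average the three entropy terms cancel, and $I(Z;Z')$ equals $\alpha(j,m)-\alpha(j,m+1)$.

Conditioning on $Z+Z'$ amounts to taking one more perfect sample, and makes $Z'$ a translate of $Z$. Hence, given $j$ noisy and $m+1$ perfect samples, the average of $d[Mg;Mg]$ is at most $3(\alpha(j,m)-\alpha(j,m+1))$. By \eqref{eq:stable},
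\begin{multline*}
\Phi(j,m+1)-\Phi(j+1,m+1)\\
\ge s\,\alpha(j,m+1)-\xi-66\bigl(\alpha(j,m)-\alpha(j,m+1)\bigr).
\end{multline*}

Let $\ell=\lceil\sqrt n\rceil$ and $\Psi(j,m)=\frac1\ell\sum_{i=1}^\ell\Phi(j,m+i)$. When we average over $\ell$ consecutive values of $m$, the last term telescopes, and we get
\[
\Psi(j+1,m)\le(1-s)\Psi(j,m)+s\Psi(j,m+1)+\xi+66k/\ell.
\]
Iterating gives $\Psi(n,0)\le\E\Phi(0,B)+n\xi+66k\sqrt n$, where $B$ is binomial with parameters $(n,s)$.

The span of $m$ uniform vectors of $\F_2^{k'}$ has expected codimension at most $(k'-m)_++1$. Since $k'\le sn$, it follows that $\E\Phi(0,B)=O(k\sqrt n)$. Finally, $\Phi(n,0)\le\Psi(n,0)+\ell k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}
We use the classical facts that, with high probability, a random linear code of rate in $(0,1)$ has linear distance and has equivocation $o(n)$ on any BSC of capacity above its rate.

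(i) Choose $c_1\in(R_1,1)$ and $s\in(R_2,1)$ with $c'=c_1s$ below the capacity of $W$. By Fano's inequality, $\xi:=\eq_{C_1}(\BSC_{c_1})=o(n_1)$. For every subcode $V\subseteq C_1$, Lemma~\ref{lem:convex} and \eqref{eq:sub} give
\[
\eq_V(\BSC_{c'})\le(1-s)\ln|V|+s\,\eq_V(\BSC_{c_1})\le(1-s)\ln|V|+\xi.
\]
So Lemma~\ref{lem:inter} applies with $A=C_1$ and $N$ the noise of $\BSC_{c'}$. By Markov's inequality, $\eq_{C_1\otimes C_2}(\BSC_{c'})=o(n_1n_2)$ with high probability. The product has distance $\Omega(n_1n_2)$, so Lemma~\ref{lem:heavy}(ii) concludes.

(ii) Put $B_i=C_i^\perp$ and
\[
T=(C_1\otimes C_2)^\perp=B_1\otimes\F_2^n+\F_2^n\otimes B_2.
\]
Choose $h_i\in(0,R_i)$ with $c'=1-h_1h_2$ below the capacity of $W$. With high probability, both $B_i$ have distance at least $\delta n$ for a constant $\delta>0$, and $\eq_{B_i}(\BSC_{c'})\le\eq_{B_i}(\BSC_{1-h_i})\le\xi$ for some $\xi=o(n)$.

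Let $A=\F_2^n/B_1$, and let $N$ be the noise of $\BSC_{c'}$ reduced modulo $B_1$. For a subspace $V=B/B_1$ of $A$, Lemma~\ref{lem:convex} and \eqref{eq:sub} give
\[
H(U_V\mid U_V+N)\le\eq_B(\BSC_{c'})\le h_2\,\eq_B(\BSC_{1-h_1})\le h_2\ln|V|+\xi.
\]
The first inequality holds because, for $X$ uniform on $B$, the output modulo $B_1$ is a sufficient statistic for $X$ modulo $B_1$. So Lemma~\ref{lem:inter} applies with $s=1-h_2$ to $A\otimes B_2=T/(B_1\otimes\F_2^n)$. Once the coset is known, the remaining equivocation is at most $n\xi$. Hence $\eq_T(\BSC_{c'})=o(n^2)$ with high probability.

By Lemma~\ref{lem:heavy}(ii), for any fixed $\eta>0$, all words of $T$ of weight at least $\eta n^2$ have $\Lambda(x)>0$, except with probability $e^{-\Omega(n^2)}$.

For lighter words we use robustness, as in \cite{PSZ26}. By \cite[Theorem~1]{KP22} (see also \cite{DHLV23}), there is $\kappa_0>0$ such that, with high probability, $T$ is \emph{$\kappa_0$-robust}. This means that every $x\in T$ is a sum of $t\le|x|/(\kappa_0n)$ matrices, each a word of $B_1$ placed in a column or a word of $B_2$ placed in a row, with all these rows and columns distinct.

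Apply Lemma~\ref{lem:heavy}(ii) to each of the $2n$ rows and columns. Except with probability $e^{-\Omega(n)}$, every nonzero summand of this kind has $\Lambda>\gamma\delta n$. The $t$ summands overlap in at most $t^2/4$ positions. Writing $\Lambda_{\max}$ for a bound on $|\Lambda_j|$, we get
\[
\Lambda(x)\ge t\gamma\delta n-\Lambda_{\max}t^2/2.
\]
This is positive for $0<|x|<\eta n^2$ if $\eta=\kappa_0\gamma\delta/\Lambda_{\max}$. \qed

\section{Quantum Tanner codes at the hashing bound}

A memoryless Pauli channel with side information draws an independent copy of a triple $(\sigma,e_X,e_Z)$ for each qubit, where $\sigma$ takes finitely many values and $e_X,e_Z\in\F_2$. It applies $X^{e_X}Z^{e_Z}$ and gives $\sigma$ to the decoder. Its \emph{hashing bound} is $1-h_X-h_Z$, where
\[
h_X=H(e_X\mid\sigma)/\ln2,\qquad h_Z=H(e_Z\mid\sigma,e_X)/\ln2.
\]
For the erasure channel with erasure probability $p$, this equals $1-2p$.

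We recall the construction of \cite[Section~4]{PSZ26}. The $N$ qubits are the squares of a left-right Cayley complex built from Ramanujan graphs of degree $\Delta$. For each of the four vertex classes $V_{ij}$, the local views partition the qubits into $\Delta\times\Delta$ arrays. A view at $V_{00}$ meets at most $\Delta$ views at $V_{01}$. Given four codes $C_A,C_B,D_A,D_B$ of length $\Delta$, the checks are as follows:
\[
\begin{array}{lll}
X\text{-checks:}&C_A\otimes C_B\text{ at }V_{00},&D_A\otimes D_B\text{ at }V_{11},\\[2pt]
Z\text{-checks:}&C_A^\perp\otimes D_B^\perp\text{ at }V_{01},&D_A^\perp\otimes C_B^\perp\text{ at }V_{10}.
\end{array}
\]

We need the following result of \cite{LZ23}, in the four-code form stated in \cite[Theorems~3 and~4]{PSZ26}. For all $\delta,\kappa_0>0$ there is $f>0$ such that the following holds for large $\Delta$. Suppose that the four codes and their duals have distance at least $\delta\Delta$, and that the dual tensor codes formed from any two different components, each possibly dualised, are $\kappa_0$-robust. Then the quantum code has distance at least $fN/\Delta$, and a linear-time decoder corrects every error of weight at most $fN/\Delta$.

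\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Put $\varepsilon=(1-h_X-h_Z-R)/6$. Choose $C_A,C_B,D_A,D_B$ independently and uniformly, with rates equal, up to rounding, to
\[
1-h_X-2\varepsilon,\qquad\frac{h_Z+\varepsilon}{1-h_X-2\varepsilon},\qquad1-\varepsilon,\qquad\varepsilon.
\]
There are at most $(h_X+h_Z+5\varepsilon+O(1/\Delta))N$ checks, so the quantum rate is at least $R$ for large $\Delta$. The limiting rate of $C_A^\perp\otimes D_B^\perp$ is $(h_X+2\varepsilon)(1-\varepsilon)>h_X$, and that of $C_A\otimes C_B$ is $h_Z+\varepsilon>h_Z$.

Recovering $e_X$ on a view at $V_{01}$, from $\sigma$ and the local syndrome, is the decoding problem for $(C_A^\perp\otimes D_B^\perp)^\perp$ on the BMS channel $x\mapsto(x+e_X,\sigma)$. This channel has capacity $1-h_X$. Similarly, recovering $e_Z$ on a view at $V_{00}$ when $e_X$ is known is the decoding problem for $(C_A\otimes C_B)^\perp$ on a BMS channel of capacity $1-h_Z$.

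By Theorem~\ref{thm:random}(ii), with high probability both local error probabilities are $e^{-\Omega(\Delta)}$. The distance and robustness conditions also hold with high probability, with constants independent of $\Delta$. Fix a large $\Delta$ and four codes satisfying these conditions, such that both local error probabilities are at most $f/(4\Delta^2)$. Only the complex grows from now on.

The decoder has three steps.
\begin{enumerate}
\item Decode each view at $V_{01}$ by maximum likelihood, obtaining an estimate $u_X$ of $e_X$.
\item Decode each view at $V_{00}$, using $u_X$ in place of $e_X$, to obtain an estimate $u_Z$ of $e_Z$.
\item Run the adversarial decoder on the syndrome of $(e_X+u_X,e_Z+u_Z)$, and add $(u_X,u_Z)$ to its output.
\end{enumerate}
The views have constant size, so the running time is linear in $N$.

Let $N_X$ count the views at $V_{01}$ that are decoded wrongly. Let $N_Z$ count the views at $V_{00}$ that would be decoded wrongly given the true $e_X$. Each is a sum of $N/\Delta^2$ independent indicators and has mean at most $fN/(4\Delta^4)$. By the Chernoff bound, both are at most $fN/(2\Delta^4)$ except with probability $e^{-\Omega(N)}$.

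A view at $V_{00}$ is wrong in step (2) only if it is counted by $N_Z$ or meets a view counted by $N_X$. The residual error therefore has weight at most
\[
\Delta^2N_X+\Delta^2(N_Z+\Delta N_X)\le fN/\Delta,
\]
and step (3) corrects it.
\end{proof}

\end{document}
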